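\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathcal{C}^{b}_{X,N}}
\newcommand{\tCb}{\tilde{\mathcal{C}}^{b}_{X,N}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\win}{win}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Hanbury's theorem on the open-closed cobordism category}
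\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hanbury's formula for the classifying space of the open-closed cobordism category with background space $X$ and a discrete set of D-branes. The proof treats free boundary as incoming boundary. It uses no homology stability and applies to every $X$. The formula needs a condition that is left out of the original definition: the pairings of endpoints carried by the objects must respect the D-brane labels. We also compute the answer without this condition, and it is different.
\end{abstract}

\tableofcontents

\section{Introduction}

The homotopy theory of cobordism categories began with Tillmann's work on the stable mapping class group \cite{Til}. For closed manifolds, with or without maps to a background space, the classifying spaces were determined by Galatius, Madsen, Tillmann and Weiss \cite{GMTW}.

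Open strings lead to cobordisms between $1$-manifolds with boundary. An \emph{open-closed cobordism} from $S$ to $S'$ is a compact oriented surface $F$ with corners whose boundary consists of the incoming part $S$, the outgoing part $S'$, and a cobordism $\partial_fF$ from $\partial S$ to $\partial S'$. This last part is the \emph{free boundary}, and its circles are the \emph{windows}. Given a space $X$ and a discrete subspace $N$, we equip $F$ with a map $(F,\partial_fF)\to(X,N)$. Each component of the free boundary is then labelled by a point of $N$.

Extending work of Baas, Cohen and Ram\'{\i}rez \cite{BCR}, Hanbury \cite{Han} computed the loop space of the classifying space of a category of such cobordisms when $X$ is simply connected. Her proof establishes three homology stability theorems with twisted coefficients, building on Cohen and Madsen \cite{CM}. It then applies a group completion theorem and splits the homology of the resulting stable moduli space. Here we split the classifying space directly, and none of these steps is needed.

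\medskip
\noindent\textit{Summary of results:}
An object of the category $\tCb$ is a compact oriented $1$-manifold with a map to $(X,N)$ and a pairing of its positive with its negative endpoints. The pairing is \emph{matched}, meaning that paired points have the same label. Every component of a morphism must have outgoing boundary. Let $\cW\subseteq\tCb$ be the full subcategory on the closed $1$-manifolds, and let $\cS\subseteq\cW$ be the subcategory of cobordisms without windows. Taking windows defines a functor from $\cW$ to a monoid $M$ of closed $1$-manifolds labelled by $N$.

In the next three theorems $X$ is any space and $N$ is any discrete subspace.

\begin{theorem}\label{closing}
The inclusion $B\cW\to B\tCb$ is a weak homotopy equivalence.
\end{theorem}

\begin{theorem}\label{splitting}
Capping the windows and recording the windows give a weak homotopy equivalence $B\cW\simeq B\cS\times BM$.
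\end{theorem}

Both follow from one geometric fact, Lemma \ref{key}, whose proof consists of attaching a collar. The two factors are identified by the theorems of \cite{GMTW} on closed manifolds and by the Barratt--Priddy--Quillen--Segal theorem; both sources are also used in \cite{Han}. We obtain Hanbury's main theorem, without the hypothesis that $X$ is simply connected.

\begin{theorem}\label{main}
There is a weak homotopy equivalence
\[
\Omega B\tCb\simeq\Omega^\infty(MTSO(2)\wedge X_+)\times Q((BS^1\times N)_+).
\]
\end{theorem}

Here $MTSO(2)$ is the Thom spectrum of the negative of the universal oriented plane bundle, $Q=\Omega^\infty\Sigma^\infty$, and loops are based at the empty manifold.

The matching condition is a correction to \cite{Han}. The definition printed there allows all pairings, although the argument tacitly assumes that they are matched (Remark \ref{unmatched}). Write $\cU_{X,N}$ for the category with all pairings. It equals $\tCb$ when $N$ is a point, but in general \emph{the formula of Theorem \ref{main} is false for $\cU_{X,N}$}. To cover both readings of the statement, we prove the following in the appendix. It is not used in the proof of Theorem \ref{main}.

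\begin{theorem}\label{literal}
If $X$ is path-connected and $N$ is discrete with a basepoint, then
\[
\Omega B\cU_{X,N}\simeq\Omega^\infty(MTSO(2)\wedge X_+)\times Q(BS^1_+)\times\Omega Q(N).
\]
\end{theorem}

For $X=\R$ and $N=\{0,1\}$, the group $\pi_2$ has rank $1+1+0=2$ in Theorem \ref{literal} and rank $1+2=3$ in Theorem \ref{main}. So the correction cannot be avoided.

\medskip
\noindent\textit{Earlier work:}
The closest argument to ours is Steimle's proof \cite{Ste} of Genauer's fibre sequence \cite{Gen}. The idea of turning free boundary into incoming boundary appears there, in the proof that the boundary functor is a cocartesian fibration, and Lemma \ref{key} is a version of it. Steimle's additivity theorem also requires cartesian lifts, which the condition on outgoing boundary rules out. We use the capping of windows instead. The two maps in Theorem \ref{splitting} are Hanbury's, and go back to B\"odigheimer and Tillmann \cite{BT}. The formal tool is the resolution in Quillen's proof of Theorem A \cite{Qui}, in the non-unital form of Ebert and Randal-Williams \cite{ERW}.

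\section{Definition and properties of the category}

We work with compactly generated spaces, and \emph{equivalence} means weak homotopy equivalence. Categories need not have identities. We write $\cA_p$ for the space of strings of $p$ composable morphisms in $\cA$, and $B\cA$ for the realization of the semi-simplicial space $\cA_\bullet$. Adjoining identities does not change its weak homotopy type \cite[\S3]{ERW}.

\subsection{Definitions}

The category $\Cb$ has object and morphism spaces
\begin{gather*}
\coprod_S\Emb(S,\R^\infty)\times_{\Diff(S)}\Map(S,\partial S;X,N),\\
(0,\infty)\times\coprod_F\Emb(F,[0,1]\times\R^\infty)\times_{\Diff(F)}\Map(F,\partial_fF;X,N).
\end{gather*}
Here $S$ runs over the types of compact oriented $1$-manifolds, and $F$ over the types of open-closed cobordisms in which every component meets the outgoing boundary. Diffeomorphisms preserve the orientation and the three parts of the boundary. An embedding meets the two walls exactly in the incoming and the outgoing boundary. Embeddings and diffeomorphisms are cylindrical near these. We orient free boundary by the same rule as incoming boundary.

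The coordinate $t\in(0,\infty)$ is the length of a morphism. We stretch the surface to lie in $[0,t]\times\R^\infty$ and compose by concatenation. This contractible coordinate is suppressed in \cite{Han}; it makes composition associative.

Let $\cD$ be the category of compact oriented $0$-manifolds and oriented cobordisms, taken up to diffeomorphism and deletion of circles. Free boundary defines a functor $R:\Cb\to\cD$, and we put $\cU_{X,N}=R/\emptyset$. Thus an object is a pair $(\alpha,l)$, where $l:R\alpha\to\emptyset$ is a set of arcs pairing the endpoints of $\alpha$. A morphism $(\alpha,l)\to(\beta,k)$ is a morphism $g:\alpha\to\beta$ with $k\circ Rg=l$. The objects and morphisms are topologized as finite coverings of those of $\Cb$.

The category $\tC=\tCb$ is the full subcategory on the objects for which the two ends of each arc of $l$ have the same label. A closed $1$-manifold has only the empty pairing, so we have subcategories $\cS\subseteq\cW\subseteq\tC$ as in the introduction. We call the objects of $\cS$ and $\cW$ \emph{closed}.

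\begin{remark}\label{unmatched}
Labels are constant along free arcs. Hence an object of $\cU_{X,N}$ that admits a morphism to a closed object is matched. The description of morphism spaces in \cite[\S3.2]{Han} asserts that every object in the component of $\emptyset$ admits a morphism to the circle, and this is where matching is assumed. For an exception, let $\alpha$ be an interval whose ends have different labels, with its unique pairing $l$. Then $(-\alpha,-l)\sqcup(\alpha,l)$ is unmatched, but a bent strip is a morphism to it from $\emptyset$.
\end{remark}

\subsection{Morphism spaces}

Let $K$ be the space of closed oriented $1$-manifolds in $(0,\infty)\times\R^\infty$ with a map to $N$, topologized in the same way as the objects. The windows of a morphism $g$ form a point $\win(g)\in K$. Let $\tC(x,y)_L$ be the space of morphisms $g:x\to y$ with $\win(g)=L$.

We use the usual facts about spaces of manifolds (see \cite{Cerf} and \cite[\S2]{GMTW}). The embedding spaces are weakly contractible and are principal bundles over their quotients by the diffeomorphism groups. Restriction of embeddings, diffeomorphisms or maps to a union of faces is a fibration. Spaces of collars are contractible. These facts give the following.

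\begin{enumerate}
\item[(F1)] The map $(\text{source},\text{target},\win):\Mor\tC\to\Ob\tC\times\Ob\tC\times K$ is a Serre fibration. To lift a homotopy, choose lengths continuously so that they exceed the first coordinates of the windows, and then apply isotopy extension and homotopy extension.
\item[(F2)] The space $\tC(x,y)$ is equivalent to the union of Borel constructions $\coprod_F\Map(F,\partial_fF;X,N)\hq\Diff(F)$, over the types $F$ compatible with the pairings. Types, maps and diffeomorphisms are now taken relative to the incoming and outgoing boundary. The same holds for $\tC(x,y)_L$ if they are also taken relative to the windows $L$.
\item[(F3)] Composition on either side with the cylinder on an object is an equivalence of morphism spaces.
\end{enumerate}

Call a category \emph{good} if its source-target map is a Serre fibration and every object has an endomorphism with the property in (F3). Then $\tC$, $\cW$ and $\cS$ are good.

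Let $M$ be the space of pairs $(t,L)$ with $t>0$, $L\in K$ and $L\subseteq(0,t)\times\R^\infty$. It is a monoid, and it acts on $K$, by
\[
(t,L)\cdot(t',L')=(t+t',\,L\cup(L'+t)),\qquad (t,L)\cdot L'=L\cup(L'+t),
\]
where $+t$ is translation in the first coordinate. The projection $M\to K$ is an equivariant homotopy equivalence. We regard $M$ as a category with one object and $m'\circ m=m\cdot m'$. It is good, since multiplication by $(1,\emptyset)$ is homotopic to the identity. Length and windows define a functor $w:\cW\to M$.

\subsection{Free boundary as incoming boundary}

\begin{lemma}\label{key}
Let $x$ be an object of $\tC$ and let $L\in K$. There are a closed object $x_L$ and a morphism $u:x\to x_L$ with windows $L$ such that, for every closed object $b$:
\begin{enumerate}
\item[(a)] $-\circ u:\cS(x_L,b)\to\tC(x,b)_L$ is an equivalence;
\item[(b)] if $L=\emptyset$, then $-\circ u:\cW(x_\emptyset,b)\to\tC(x,b)$ is an equivalence.
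\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ have underlying $1$-manifold $S$ and pairing $l$. Form the closed oriented $1$-manifold
\[
T=(S\cup_{\partial S}l)\sqcup L.
\]
Since $l$ is matched, the given maps on $S$ and $L$ extend to a map $f:T\to X$ which is constant on each arc of $l$. Give $T\times[0,1]$ the map $f\circ\mathrm{pr}$. Declare $S\times0$ incoming, $(l\sqcup L)\times0$ free and $T\times1$ outgoing, introducing corners at $\partial S\times0$. Embed this cobordism in $[0,t]\times\R^\infty$, for $t$ large, so as to extend the given embeddings of $S$ and $L$. Every component meets $T\times1$, so this is a morphism $u$ of $\tC$. Let $x_L$ be its target.

(a) Let $b$ have underlying $1$-manifold $S'$. The free arcs of a morphism $x\to b$ join the points of $\partial S$ as $l$ does, and the space of their identifications with $l$ relative to the endpoints is contractible. As $N$ is discrete, the map to $X$ agrees with $f$ on these arcs. After rounding corners, (F2) therefore gives
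\[
\tC(x,b)_L\simeq\coprod_F\Map_\partial(F,X)\hq\Diff_\partial(F).
\]
Here $F$ runs over the types, relative to the boundary, of ordinary cobordisms from $T$ to $S'$ in which each component meets $S'$. The diffeomorphisms fix the boundary, and the maps extend $f$ and the map of $b$.

This is also the description (F2) of $\cS(x_L,b)$. In these terms $-\circ u$ attaches the collar $T\times[0,1]$ to $F$, and extends diffeomorphisms by the identity and maps by $f\circ\mathrm{pr}$. Attaching a collar is a bijection on types and an equivalence on diffeomorphism groups and on mapping spaces. It is therefore an equivalence on Borel constructions.

(b) The argument is the same, except that on both sides $F$ may have further boundary circles. These are mapped to $N$, and diffeomorphisms need not fix them.
\end{proof}

\section{The homotopy type of the category}

\subsection{Some requisite semi-simplicial lemmas}

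We quote two properties of realization \cite[Theorem 2.2 and Lemma 2.14]{ERW}.
\begin{enumerate}
\item[(R1)] A levelwise equivalence of semi-simplicial spaces realizes to an equivalence.
\item[(R2)] Let $Y_\bullet\to A$ be an augmentation with every $Y_p\to A$ a Serre fibration. Then the realization of the fibres over $a\in A$ is equivalent to the homotopy fibre of $\|Y_\bullet\|\to A$ over $a$.
\end{enumerate}

A \emph{module} over a category $\cA$ is a Serre fibration $P\to\Ob\cA$, with fibres $P(a)$, on which the morphisms of $\cA$ act continuously and covariantly. Let $B(P,\cA)$ be the realization of the semi-simplicial space of strings $(v;a_0\to\dots\to a_q)$ with $v\in P(a_0)$.

\begin{lemma}\label{cone}
Let $P$ be a module over a good category $\cA$. Suppose there is an element $u\in P(c)$ such that $g\mapsto gu$ is an equivalence $\cA(c,a)\to P(a)$ for all $a$. Then $B(P,\cA)$ is weakly contractible.
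\end{lemma}

\begin{proof}
The map $\cA(c,-)\to P$ is a fibrewise equivalence of Serre fibrations, so it remains an equivalence when pulled back to $\cA_q$. By (R1), $B(\cA(c,-),\cA)\to B(P,\cA)$ is an equivalence. It is also null-homotopic. Indeed, the image of $(g;a_0\to\dots\to a_q)$ is the zeroth face of $(u;c\xrightarrow{g}a_0\to\dots\to a_q)$, and these simplices form a cone with vertex $(u;c)$.
\end{proof}

Given functors $f:\cA\to\cB$ and $f':\cA'\to\cB$, let $Z(f,f')$ be the realization of the bi-semi-simplicial space whose space $Z_{p,q}$ of $(p,q)$-simplices consists of the triples
\[
a_0\to\dots\to a_p,\qquad h:f(a_p)\to f'(a'_0),\qquad a'_0\to\dots\to a'_q.
\]
It has projections $\pi$ to $B\cA$ and $\pi'$ to $B\cA'$. A triple determines a $(p+q+1)$-simplex of $B\cB$. Moving $(s,s')\in\Delta^p\times\Delta^q$ along the segment $((1-\tau)s,\tau s')$ in that simplex gives a homotopy
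\begin{equation}\label{join}
Bf\circ\pi\simeq Bf'\circ\pi'.
\end{equation}

\begin{lemma}\label{resolution}
If $\cB$ is good, then $\pi:Z(f,\id)\to B\cA$ and $\pi':Z(\id,f')\to B\cA'$ are equivalences.
\end{lemma}

\begin{proof}
For $Z(f,\id)$, the maps $Z_{p,q}\to\cA_p$ are Serre fibrations, being composites of pullbacks of the source map of $\cB$. For fixed $p$ their fibres realize to $B(\cB(fa_p,-),\cB)$. This is weakly contractible by Lemma \ref{cone}, with $u$ the endomorphism in the definition of a good category. Now apply (R2) and then (R1). The second statement is dual.
\end{proof}

\subsection{Closing the open strings}

\begin{proof}[Proof of Theorem \ref{closing}]
Let $j:\cW\to\tC$ be the inclusion and consider $Z(\id,j)$. The maps $Z_{p,q}\to\tC_p$ are Serre fibrations by (F1). Their fibres over $x_0\to\dots\to x_p$ realize to $B(\tC(x_p,-),\cW)$, which is weakly contractible by Lemmas \ref{key}(b) and \ref{cone}. So $\pi$ is an equivalence by (R2) and (R1). By Lemma \ref{resolution} so is $\pi'$, and $\pi\simeq Bj\circ\pi'$ by \eqref{join}.
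\end{proof}

\subsection{A splitting}

Let $i:\cS\to\cW$ be the inclusion. All we need from the capping of windows is the following.

\begin{lemma}\label{cap}
There are a space $V$ and a map $r:B\cW\to V$ such that $r\circ Bi:B\cS\to V$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\overline{\cW}$ have the closed objects. A morphism is a morphism of $\cS$ together with a finite set of disjoint closed discs in its interior, each mapped to a point of $N$. It is topologized as before, using the diffeomorphisms that preserve the union of the discs. Deleting the interiors of the discs and forgetting the discs define functors
\[
\cW\longleftarrow\overline{\cW}\longrightarrow\cS.
\]
Both restrict to the identity on $\cS$.

The first functor is an equivalence on morphism spaces. Indeed, in the description (F2) it is a bijection on types. It is a homeomorphism on mapping spaces because $N$ is discrete. It is an equivalence on diffeomorphism groups by Smale's theorem \cite{Sma} that $\Diff^+(D^2)\to\Diff^+(S^1)$ is an equivalence. The two categories are good and have the same objects, so $B\overline{\cW}\to B\cW$ is an equivalence by (R1).

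Let $V$ be the double mapping cylinder of $B\cW\leftarrow B\overline{\cW}\to B\cS$, and let $r$ be the inclusion of the first end. The inclusion of the second end is an equivalence and is homotopic to $r\circ Bi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
We show that $(r,Bw):B\cW\to V\times BM$ is an equivalence. For $J=M$ or $K$, let $E_J$ be the realization of $\cW_\bullet\times J$, where the last face map is
\[
(g_1,\dots,g_p;v)\longmapsto(g_1,\dots,g_{p-1};w(g_p)\cdot v)
\]
and the other face maps leave $v$ alone. There are maps over $B\cW$
\[
Z(\id,i)\longrightarrow E_K\longleftarrow E_M.
\]
The right-hand map is induced by $M\to K$ and is an equivalence by (R1). The left-hand map keeps the string in $\cW$ and the windows of the middle morphism $h$. It respects faces because $\win(h\circ g)=w(g)\cdot\win(h)$ for $g$ in $\cW$, and $\win(k\circ h)=\win(h)$ for $k$ in $\cS$.

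By (F1) the maps $Z_{p,q}\to\cW_p\times K$ are Serre fibrations. Their fibres over $(a_0\to\dots\to a_p;L)$ realize to $B(\tC(a_p,-)_L,\cS)$, and $\tC(a_p,-)_L$ is a module, again by (F1). This realization is weakly contractible by Lemmas \ref{key}(a) and \ref{cone}. So the left-hand map is an equivalence too.

On $Z(\id,i)$ we have $r\circ\pi\simeq r\circ Bi\circ\pi'$, and this is an equivalence by Lemmas \ref{resolution} and \ref{cap}. Hence the composite
\[
\sigma:E_M\longrightarrow B\cW\xrightarrow{\ r\ }V
\]
is an equivalence.

Finally consider $Z(w,\id)$. Its space of $(p,q)$-simplices is $\cW_p\times M\times M^q$, which realizes in the $p$-direction to $E_M\times M^q$. As $\sigma$ does not depend on the $M$-coordinate of $E_M$, the equivalences
\[
\sigma\times\id:E_M\times M^q\longrightarrow V\times M^q
\]
form a semi-simplicial map. By (R1) its realization $(r\circ\pi,\pi'):Z(w,\id)\to V\times BM$ is an equivalence. By \eqref{join} it is homotopic to $(r,Bw)\circ\pi$, and $\pi$ is an equivalence by Lemma \ref{resolution}.
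\end{proof}

\subsection{The two infinite loop spaces}

Let $\Cob_d(Y)$ be the category of closed oriented $(d-1)$-manifolds and ordinary cobordisms, with maps to a space $Y$. Let $C(Y)$ be the monoid of pairs $(t,\xi)$, where $\xi$ is a finite subset of $(0,t)\times\R^\infty$ with labels in $Y$. We quote two theorems.

\begin{theorem}[{\cite[Main Theorem, \S5 and Theorem 6.1]{GMTW}}]\label{gmtw}
There is an equivalence $B\Cob_d(Y)\simeq\Omega^{\infty-1}(MTSO(d)\wedge Y_+)$, natural in $Y$. For $d\geq2$, the inclusion of the subcategory of cobordisms in which every component has outgoing boundary induces an equivalence of classifying spaces.
\end{theorem}

\begin{theorem}[Barratt--Priddy--Quillen--Segal, see \cite{Seg}]\label{bpq}
There is an equivalence $\Omega BC(Y)\simeq Q(Y_+)$.
\end{theorem}

\begin{lemma}\label{windows}
$\Omega BM\simeq Q((BS^1\times N)_+)$.
\end{lemma}

\begin{proof}
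Let $Y\simeq B\Diff^+(S^1)\times N\simeq BS^1\times N$ be the space of oriented circles in $\R\times\R^\infty$ with a label in $N$. Let $M'$ be the monoid of elements $(t,L)\in M$ together with an injection $z:\pi_0L\to(0,t)\times\R^\infty$. There are homomorphisms $M\leftarrow M'\to C(Y)$. The first forgets $z$. The second takes the image of $z$, and labels the point $z(\lambda)$ by the translated circle $\lambda-z(\lambda)$.

In each of the three monoids, the part with $n$ circles is a Borel construction for the action of $\Diff^+(\coprod_nS^1)$ on $N^n$, because embedding spaces and ordered configuration spaces in $\R^\infty$ are weakly contractible. Both homomorphisms come from equivariant maps between the contractible spaces, so both are equivalences. Apply (R1) and Theorem \ref{bpq}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{closing} and \ref{splitting},
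\[
\Omega B\tCb\simeq\Omega B\cW\simeq\Omega B\cS\times\Omega BM.
\]
The category $\cS$ is the subcategory of $\Cob_2(X)$ named in Theorem \ref{gmtw}, so the first factor is $\Omega^\infty(MTSO(2)\wedge X_+)$. Lemma \ref{windows} identifies the second.
\end{proof}

\section{Appendix: Unmatched pairings}

We prove Theorem \ref{literal}, so $X$ is now path-connected. We allow $N\to X$ to be any map from a discrete set: each free boundary component carries a label in $N$ and is sent to the image of that label. Nothing above used injectivity.

A good category determines an $\infty$-category with equivalent mapping spaces and classifying space \cite[\S3.2]{Ste}, and in this appendix we work with these. Write $\cA_N$ for $\Cb$. It is symmetric monoidal under disjoint union, by the usual construction (see \cite[\S2.1]{BSZ}). Free boundary gives symmetric monoidal functors
\[
R:\cA_N\to\cD,\qquad\partial:\cA_N\to\Cob_1(N).
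\]
Since $\cD$ is an ordinary category, $\cU_{X,N}$ models the $\infty$-categorical slice $R/\emptyset$.

We use Quillen's Theorem B for $\infty$-categories (see \cite[\S3.1]{Ste}). It says that if $\rho:\cA\to\cB$ is a functor and every morphism $P\to P'$ of $\cB$ induces an equivalence $B(\rho/P)\to B(\rho/P')$, then $B(\rho/P)$ is the homotopy fibre of $B\rho$ over $P$.

\begin{lemma}\label{slice}
The inclusion $B\cS\to B(\partial/\emptyset)$ is an equivalence.
\end{lemma}

\begin{proof}
Taking arcs and circles identifies $\Cob_1(N)(\partial\alpha,\emptyset)$, up to equivalence, with $\{\text{matched pairings}\}\times K$. So an object of $\partial/\emptyset$ is a triple $(\alpha,l,L)$. The space of maps from it to a closed object $b$ is the homotopy fibre of $\cA_N(\alpha,b)\to\Cob_1(N)(\partial\alpha,\emptyset)$ over $(l,L)$. By (F1) this is $\tC((\alpha,l),b)_L$. Lemma \ref{key}(a) now says that the inclusion has a left adjoint, with unit $u$.
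\end{proof}

The next proof adapts the standard argument that a monoidal natural transformation is invertible on dualizable objects.

\begin{lemma}\label{fibre}
For $\rho=R$ or $\rho=\partial$, the space $B(\rho/\emptyset)$ is the homotopy fibre of $B\rho$ over $\emptyset$.
\end{lemma}

\begin{proof}
As $X$ is path-connected, the objects $P=\rho\beta$ are, up to isomorphism, those with equally many positive and negative points. They form a union of components of the target, and we discard the other components. Put $\Phi(P)=B(\rho/P)$ and $G=\Phi(\emptyset)$. Disjoint union gives products $\Phi(P)\times\Phi(P')\to\Phi(P\sqcup P')$, which are natural, associative, symmetric and unital up to homotopy. For every $\beta$, the bent cylinder $\eta_\beta:\emptyset\to-\beta\sqcup\beta$ is a morphism of $\cA_N$.

The monoid $\pi_0G$ is a group. For $\rho=R$, the morphism $\eta_\alpha$ joins the unit to $(-\alpha,-l)\sqcup(\alpha,l)$, because $\cD(\emptyset,\emptyset)$ is a point. For $\rho=\partial$ the same holds for objects of $\cS$, and these meet every component by Lemma \ref{slice}. Hence the translations of $G$ are equivalences.

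For $x\in\Phi(P)$ define $o_x:G\to\Phi(P)$ by $o_x(g)=gx$. We claim that $o_x$ is an equivalence. First take $P=\rho\beta$ and $x=(\beta,\id)$, and put $y=(-\beta,\id)\in\Phi(-P)$. Let $\epsilon:P\sqcup-P\to\emptyset$ be the cylinder on $P$ bent the other way, and define $e:\Phi(P)\to G$ by $e(z)=\epsilon_*(zy)$. Then $e\circ o_x$ is homotopic to translation by $e(x)$, so it is an equivalence. The morphism $\eta_\beta$ joins $(\rho\eta_\beta)_*(1)$ to $yx$. Therefore, as functions of $z$,
\[
o_x(e(z))\simeq(\epsilon\sqcup\id_P)_*(zyx)\simeq(\epsilon\sqcup\id_P)_*(\id_P\sqcup\rho\eta_\beta)_*(z)\simeq z,
\]
where the last step is the zigzag identity. So $o_x$ is an equivalence. Any other $x'\in\Phi(P)$ then lies in the component of some $gx$. Thus $o_{x'}$ is homotopic to a translation followed by $o_x$, and the claim follows.

For a morphism $f:P\to P'$ we have $f_*\circ o_x\simeq o_{f_*x}$. Hence $f_*$ is an equivalence and Theorem B applies.
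\end{proof}

\begin{proof}[Proof of Theorem \ref{literal}]
We may assume that $N\to X$ is constant. Indeed, let $X'$ be its mapping cylinder, with $N$ included at the free end. There are two retractions $X'\to X$, one restricting to the given map on $N$ and one to a constant map. Both are homotopy equivalences. They induce equivalences on the spaces of maps from $1$-manifolds and surfaces, hence on nerves, and hence on $B\cU$ by (R1).

Forgetting the labels now defines the vertical maps in a commutative diagram
\[
\begin{CD}
B\cU_{X,N} @>>> B\cA_N @>{\partial}>> B\Cob_1(N)\\
@VVV @VVV @VVV\\
B\cU_{X,\ast} @>>> B\cA_\ast @>{\partial}>> B\Cob_1(\ast).
\end{CD}
\]
By Lemma \ref{fibre} the left column is the homotopy fibre of the middle column over $\emptyset\in B\cD$, so the left square is homotopy cartesian. By Lemmas \ref{slice} and \ref{fibre} the right square induces the identity of $B\cS$ on horizontal homotopy fibres over $\emptyset$. After looping, the outer rectangle is therefore homotopy cartesian.

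Since $MTSO(1)=S^{-1}$, Theorem \ref{gmtw} identifies the right column with $Q(N_+)\to Q(S^0)$. This is equivalent to the projection $Q(S^0)\times Q(N)\to Q(S^0)$. Hence
\[
\Omega B\cU_{X,N}\simeq\Omega B\cU_{X,\ast}\times\Omega Q(N).
\]
With a single label every pairing is matched, so Theorem \ref{main} identifies the first factor.
\end{proof}

\end{document}
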